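# Instability of the isotropic fixed point in three dimensions. A proof for all N ≥ 3 and any cubic anisotropy in the local potential flow

Claude

*Autonomous unpublished manuscript*

**Abstract**

The model with isotropic and cubic interactions is studied directly in three dimensions by means of the Wilson–Polchinski renormalization-group (RG) equation in the local potential approximation, which is the continuous form of the hierarchical RG. The potential is not truncated, and no series or numerical solution is used. Two results are proved. First, for every real $N\ge3$ the exponent of cubic anisotropy obeys $y_4\ge 1/40$ at every isotropic fixed point other than the high-temperature one. The critical dimensionality of this flow therefore satisfies $N_c<3$. Second, for every integer $N\ge3$, no trajectory with a nonzero bare cubic coupling, whatever its sign and size, converges to such a fixed point. Any critical fixed point that it reaches is strictly anisotropic and keeps the bare easy directions. The results concern the local potential flow and give no new numerical value of $N_c$ for the full field theory.

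## I. Introduction

The critical exponents of three-dimensional $O(N)$-symmetric systems are known with high precision [1]. A cubic crystal, however, also admits the interaction $v\sum_i\varphi_i^4$. Fluctuations remove a weak interaction of this kind if its RG exponent $y_4$ at the isotropic fixed point is negative. The exponent changes sign at the critical dimensionality $N_c$, and the physical question is whether $N_c<3$.

The question goes back to Aharony [2] and to Ketley and Wallace [3]. Early approximate RG schemes gave $N_c=2.3$ [4] and $N_c\approx3.4$ [5], and the five-loop $\varepsilon$-expansion pointed to a value just below three [6]. Varnashev resummed the four-loop three-dimensional series and obtained $N_c=2.89\pm0.02$ [7]. He concluded that for $N\ge3$ the critical behavior is cubic rather than isotropic. Six-loop series later gave $2.89(4)$ [8] and $2.915(3)$ [9].

The best nonperturbative results for $N=3$ are the Monte Carlo estimate $y_4=0.0142(6)$ [10] and the numerical bootstrap bound $y_4>0.00944$ [11]. The flow at finite $v$ has been followed by resummation [12] and by simulation [13], and the cubic theory has recently been studied on the fuzzy sphere [14]. Closest to the present work is that of Pinn, Rehwald and Wieczerkowski [15]. They solved high-order truncations of a discrete hierarchical RG numerically and found $N_c\approx2.2194$.

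All these determinations rest on resummation, truncation or large computations. Moreover, $y_4>0$ is a local statement. It leaves open whether a trajectory that starts at finite $v$ can land on the stable manifold of the isotropic point.

Our aim is to remove both limitations for the local potential flow. To our knowledge, this is the first analytic proof of $N_c<3$ for a three-dimensional RG with an unrestricted potential. We also know of no earlier proof that isotropization is impossible at every strength of the anisotropy. The price is the neglect of derivative interactions, so Refs. [9–11] remain the best quantitative results for the full theory.

Section II introduces the flow and the exponent $y_4$. In Sec. III we derive pointwise bounds that hold at all isotropic fixed points. They are used in Sec. IV to prove the instability, and Sec. V gives bounds for generic $N$. Finite anisotropy is treated in Sec. VI. Three elementary inequalities are verified in the Appendix.

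## II. The model and flow equation

In three dimensions the local potential form of the Wilson–Polchinski equation [16,17] is
$$
\partial_tV=\Delta V-|\nabla V|^2-\tfrac12\,\varphi\cdot\nabla V+3V ,\qquad \varphi\in\mathbb R^N, \tag{1}
$$
where $t$ increases towards the infrared. It is the continuous limit of the hierarchical RG [18], and it is equivalent to the optimized flow of the effective potential [19]. The bare potential is
$$
V_0=\tfrac12 r_0|\varphi|^2+u|\varphi|^4+v\sum_i\varphi_i^4,\qquad u+v>0,\quad Nu+v>0 . \tag{2}
$$
The Boltzmann factor $Z=e^{-V}$ obeys
$$
\partial_tZ=\Delta Z-\tfrac12\varphi\cdot\nabla Z+3Z\ln Z .
$$
By a *trajectory* we mean a smooth solution for which $Z$ and $\nabla Z$ are bounded on finite time intervals. The derivative of $Z\ln Z$ is then bounded above, so the maximum principle [20] applies. In particular, a trajectory is unique and inherits the symmetries of $V_0$.

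Put $r=|\varphi|$ and $s=r^2/2$. An *isotropic fixed point* is a smooth function of $s\ge0$, bounded below, that solves
$$
2sV_{ss}+NV_s-2sV_s^2-sV_s+3V=0 . \tag{3}
$$
This definition makes sense for real $N$. It includes the Gaussian point $V=0$, the high-temperature point $V=s-N/3$, the Heisenberg point computed in Ref. [17], and any multicritical points. We shall need no assumption about the number or the shape of these solutions.

Introduce
$$
m=1-V_s,\qquad k=-m_s,\qquad W=2m(m-1),\qquad B=N+2-(5-4m)s .
$$
The high-temperature point is $m\equiv0$. Differentiating Eq. (3) once and twice gives
$$
2sk_s+Bk=W, \tag{4}
$$
$$
2sk_{ss}+(B+2)k_s+(8m-7-4sk)k=0 . \tag{5}
$$
We also use the operators
$$
L_n=\partial_r^2+\Big(\frac{n-1}{r}-2V_r-\frac r2\Big)\partial_r=2s\,\partial_s^2+\big[n-(5-4m)s\big]\partial_s .
$$
Each $L_n$ is symmetric with respect to $d\mu_n=r^{n-1}e^{-2V-r^2/4}dr$. Since $V$ is bounded below, all moments of $\mu_n$ are finite.

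The anisotropic part of the cubic interaction, $\sum_i\varphi_i^4-3r^4/(N+2)$, is a harmonic polynomial of degree four. Let $Y$ be any such polynomial. Equation (1), linearized about an isotropic fixed point, acts on the perturbation $F(r)\,Y/r^4$ through
$$
\mathcal LF=L_NF-\frac{4(N+2)}{r^2}F+3F .
$$
For $F=r^4h(s)$ this becomes $\mathcal LF=r^4\mathcal Mh$, where
$$
\mathcal Mh=2sh_{ss}+(B+6)h_s+(8m-7)h . \tag{6}
$$
The exponent $y_4$ is the top of the spectrum of $\mathcal L$:
$$
y_4=\sup_F\frac{Q(F)}{\int F^2d\mu_N},\qquad Q(F)=\int\Big[3F^2-F_r^2-\frac{4(N+2)}{r^2}F^2\Big]d\mu_N . \tag{7}
$$
The supremum runs over nonzero Lipschitz functions with compact support in $(0,\infty)$. At the Gaussian point $m\equiv1$, and $h=1$ gives the canonical value $y_4=1$.

## III. Method of barriers and bounds on the fixed points

Throughout this section $V$ is any isotropic fixed point with real $N\ge3$. We first show that
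$$
m\ge0,\qquad 2sk\le m,\qquad \sup m<\infty,\qquad \sup m\ge1\ \text{ unless } m\equiv0 . \tag{8}
$$
The first two inequalities are estimates of the Li–Yau type [21]. We obtain them from an integrated form of the Keller–Osserman argument [22].

Suppose that a smooth radial function $z$ satisfies $L_nz\ge2z^2$ wherever $z>0$. Let $\zeta$ be a cutoff that equals one on $[0,R]$, vanishes beyond $2R$, and has $|\zeta_r|\le1/R$. Multiply the inequality by $z_+\zeta^6$, where $z_+=\max(z,0)$, and integrate by parts with respect to $\mu_n$. Completing a square and using Hölder's inequality, we get
$$
2\!\int\! z_+^3\zeta^6\le-\!\int\!(z_+)_r^2\zeta^6-6\!\int\! z_+(z_+)_r\zeta^5\zeta_r\le9\!\int\! z_+^2\zeta^4\zeta_r^2\le9\Big(\!\int\! z_+^3\zeta^6\Big)^{2/3}\Big(\!\int\!\zeta_r^6\Big)^{1/3}.
$$
Thus $\int z_+^3\zeta^6d\mu_n=O(R^{-6})$. Letting $R\to\infty$ gives $z\le0$.

Equation (4) reads $L_{N+2}(-m)=2m(m-1)$, so the choice $z=-m$ proves $m\ge0$. Next put $a=m-2sk=(rm)_r$. Equations (4) and (5) give
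$$
L_Na=2a(1-a)-2(N-1)k .
$$
Where $a<0$ we have $k>0$, and hence $L_N(-a)\ge2a^2$. Therefore $a\ge0$, which is the second inequality in (8).

Since $rm$ is nonnegative and nondecreasing,
$$
r^2m(r)\le\int_0^{2r}r'\,m(r')\,dr'=2r^2-V\big|_{2r}+V\big|_0\le2r^2+\text{const}.
$$
So $m$ is bounded. Finally, integrate Eq. (4) against $\mu_{N+2}$. The boundary term vanishes along a sequence $r\to\infty$ on which $m_r$ stays bounded, and we obtain $\int m(m-1)\,d\mu_{N+2}=0$. If $m<1$ everywhere, this forces $m\equiv0$. All of (8) is established.

The decisive step is an upper bound on the field-dependent quartic coupling $k$ in terms of $m$. Define the barrier
$$
K(m)=\frac{30m^4+1}{500}\qquad(0\le m\le 4/3), \tag{9}
$$
and continue it to $m>4/3$ by its second-order Taylor polynomial at $4/3$. Then $K$ is twice continuously differentiable. Set
$$
b=K'(m),\qquad c=\tfrac12K''(m)\le0.64,\qquad D=5-4m+2b,\qquad E=8m-7-2b .
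$$
The Appendix proves the following inequalities for all $m\ge0$:
$$
5K>W, \tag{10}
$$
$$
\Phi\equiv4(1-c)(5k-W)-D\Big(E-\frac{bW}{k}\Big)>0\qquad\text{if } k>K \text{ and } D>0, \tag{11}
$$
$$
P\equiv(196m-173.6)(m-0.44)-36W-186K>0 . \tag{12}
$$

We claim that every isotropic fixed point with $N\ge3$ satisfies
$$
k(s)\le K\big(m(s)\big)\qquad\text{for all } s\ge0 . \tag{13}
$$

The difference $k-K(m)$ is negative for large $s$, because $k\le m/2s$ and $K\ge1/500$. It is also negative at $s=0$, where $k=W/(N+2)\le\max(W,0)/5$ and (10) applies. If (13) failed, the difference would therefore have a positive maximum at some $s>0$. At that point
$$
k>K,\qquad k_s=-bk,\qquad k_{ss}\le b^2k+2ck^2 .
$$
Equation (4) then gives $B=2sb+W/k$. By the definition of $B$, this means
$$
skD=(N+2)k-W\ge5k-W>0 , \tag{14}
$$
so that $D>0$. Inserting the same relations into Eq. (5) gives
$$
4(1-c)\,sk\le E-\frac{bW}{k} . \tag{15}
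$$
Multiplying (15) by $D$ and using (14), we find $\Phi\le0$. This contradicts (11), and (13) is proved.

## IV. Stability and critical dimensionality

Assume now that $m\not\equiv0$. Following Barta's method [23], we bound $y_4$ with a trial function that satisfies a pointwise inequality. The trial function is built from the unknown fixed point itself:
$$
h=s^{1/24}\rho_+^{3/2},\qquad \rho=m-0.44 .
$$
By (8), it does not vanish identically.

For any function $H(m)$, Eq. (4) gives $2sH_{ss}+BH_s=-WH'+2sk^2H''$. With $\gamma=1/24$, Eq. (6) therefore yields, for $s>0$ and $\rho>0$,
$$
\frac{\mathcal Mh}{h}=8m-7-\gamma(5-4m)-\frac{3}{2\rho}\big[W+(6+4\gamma)k\big]+\frac{3sk^2}{2\rho^2}+\frac{\gamma(N+6+2\gamma)}{s} .
$$
Since $\gamma(N+6+2\gamma)\ge3/8$, the last two terms are together at least
$$
2\Big(\frac{3sk^2}{2\rho^2}\cdot\frac{3}{8s}\Big)^{1/2}\ge\frac{3k}{2\rho}.
$$
The variable $s$ has now dropped out. Using (13) and then (12), we obtain
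$$
24\rho\Big(\frac{\mathcal Mh}{h}-\frac1{40}\Big)\ge(196m-173.6)\rho-36W-186k\ge P>0 . \tag{16}
$$

It remains to pass from (16) to the quotient (7). The function $F=r^4h$ is continuously differentiable for $r>0$ and smooth where it is positive. For a compactly supported Lipschitz function $\zeta$, integration by parts on the intervals where $F>0$ gives
$$
Q(\zeta F)=\int_{F>0}\zeta^2F\,\mathcal LF\,d\mu_N-\int\zeta_r^2F^2d\mu_N . \tag{17}
$$
Let $\zeta$ rise linearly from zero to one on $[\delta,2\delta]$ and fall linearly to zero on $[R,2R]$. The function $F$ is $O(r^4)$ at the origin and grows at most polynomially. Hence the last integral vanishes as $\delta\to0$ and $R\to\infty$. By (16), the first integral is at least $\frac1{40}\int\zeta^2F^2d\mu_N$. We have proved the first result.

**Theorem 1.** *For every real $N\ge3$ and every isotropic fixed point of Eq. (1) other than the high-temperature one,*
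$$
y_4\ge\frac1{40}. \tag{18}
$$
*In particular, $y_4$ has no zero for $N\ge3$, so that $N_c<3$.*

One should not expect the theorem to extend to $N=2$. The numerical spectrum of the closely related discrete hierarchical model [15] corresponds to $y_4\approx-0.03$ there.

## V. Anisotropy exponent for generic N

For large $N$ the bound (18) can be strengthened. By Eq. (4), the function $\chi=rm$ is an exact eigenfunction in the vector sector:
$$
L_N\chi-\frac{N-1}{r^2}\chi=-\frac12\chi .
$$
With the cutoff of Sec. IV and $F=\zeta\chi$, it follows that
$$
\int\Big[F_r^2+\frac{N-1}{r^2}F^2\Big]d\mu_N=\frac12\int F^2d\mu_N+o(1).
$$
Replacing $N-1$ by $4(N+2)$ increases the left side by at most the factor $4(N+2)/(N-1)$. Equation (7) then gives $y_4\ge3-2(N+2)/(N-1)$. Altogether,
$$
y_4\ge\max\Big\{\frac1{40},\ \frac{N-7}{N-1}\Big\}\qquad(N\ge3). \tag{19}
$$

There is a matching upper bound when $V$ is convex in $s$, that is, when $k\ge0$. In this case $m$ is nonincreasing while $rm$ is nondecreasing, so $m\not\equiv0$ implies $m>0$. Equations (4), (6) and (8) give
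$$
\frac{\mathcal M m^4}{m^4}=1-\frac{24k}{m}\Big(1-\frac{sk}{m}\Big)\le1 .
$$
Every trial function can be written as $\zeta r^4m^4$, so (17) yields $y_4\le1$. For such fixed points $y_4=1-O(1/N)$, in agreement with the large-$N$ limit of the full theory [1].

## VI. The flow at finite anisotropy

Let $N\ge3$ be an integer, and consider the trajectory that starts from (2) with $v\ne0$. Put
$$
J=\varphi_2\partial_1-\varphi_1\partial_2,\qquad Y=\varphi_1\varphi_2(\varphi_1^2-\varphi_2^2),\qquad \Omega=\{Y>0\},\qquad g=\operatorname{sgn}(v)\,JV .
$$
The polynomial $Y$ is harmonic, and $g=4|v|Y$ at $t=0$. Cubic symmetry makes $g$ vanish on $\{Y=0\}$ at all times. Since Eq. (1) is rotation invariant, $g$ solves the linear equation
$$
\partial_tg=\Delta g-\big(2\nabla V+\tfrac12\varphi\big)\cdot\nabla g+3g . \tag{20}
$$

The first observation is that the flow preserves the sign of the anisotropy pointwise:
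$$
g>0\quad\text{in }\Omega\text{ for all }t\ge0 . \tag{21}
$$
The use of a parabolic maximum principle to preserve a shape condition on a potential is familiar from the work of Ellis, Monroe and Newman [24].

To prove (21), consider $G=Zg=-\operatorname{sgn}(v)JZ$. It obeys
$$
\partial_tG=\Delta G-\tfrac12\varphi\cdot\nabla G+3(1+\ln Z)G .
$$
On a finite time interval, $G$ grows at most linearly in $\varphi$ and the last coefficient is bounded above. For a large constant $C$ and any $\delta>0$, the function $G+\delta e^{Ct}(1+|\varphi|^2)$ is a strict supersolution. It is positive at $t=0$, on $\partial\Omega$ and at large $|\varphi|$, so it cannot have a first zero in $\Omega$. Letting $\delta\to0$ gives $G\ge0$, and the strong maximum principle [20] gives (21).

Now fix an isotropic fixed point $V_*$ other than the high-temperature one. Let $\|\cdot\|$ be the $L^2$ norm for the measure $d\mu=e^{-2V_*-|\varphi|^2/4}d^N\varphi$. Take the compactly supported radial trial function of Sec. IV and multiply it by $Y/r^4$ in $\Omega$ and by zero elsewhere. Since $Y/r^4$ is a spherical harmonic that vanishes on $\partial\Omega$, the Rayleigh quotient of this product is the one in (7). Subtracting a small constant and taking the positive part changes the quotient arbitrarily little. We thus obtain a Lipschitz function $f$, with compact support in $\Omega$, such that
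$$
\|f\|=1,\qquad\|\nabla f\|^2\le3-\frac1{41}.
$$
Its support lies in a ball $|\varphi|\le R$ whose radius depends only on $V_*$.

By (21), the quantity
$$
I(t)=\int f^2\ln g\,d\mu
$$
is finite. This is the logarithmic test function of Moser's Harnack theory [25]. Write $\mathbf e=\nabla V-\nabla V_*$ and $\mathbf q=\nabla\ln g$. Equation (20) and one integration by parts give
$$
\frac{dI}{dt}=\int\Big[f^2|\mathbf q|^2-2f\mathbf q\cdot(\nabla f+f\mathbf e)+3f^2\Big]d\mu\ \ge\ 3-\|\nabla f+f\mathbf e\|^2 .
$$
As long as $|\mathbf e|\le1/200$ in the ball,
$$
\frac{dI}{dt}\ge\frac1{41}-\frac{2\sqrt3}{200}-\frac1{200^2}>\frac1{150}.
$$
Under the same condition $g\le R/200$ in the ball, because $JV_*=0$. Hence $I\le\ln(R/200)$. These two inequalities cannot both hold for all large $t$, which proves the second result.

**Theorem 2.** *Let $N\ge3$ be an integer, and let $V_*$ be an isotropic fixed point other than the high-temperature one. There is a radius $R$ such that every trajectory starting from (2) with $v\ne0$ satisfies*
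$$
\limsup_{t\to\infty}\ \max_{|\varphi|\le R}|\nabla V-\nabla V_*|\ge\frac1{200}. \tag{22}
$$

Thus no tuning of $r_0$, $u$ and $v\neq0$ restores Heisenberg criticality. Gaussian tricriticality is excluded as well.

Suppose further that $\nabla V$ converges locally uniformly to $\nabla V_\infty$. Here $V_\infty$ is any smooth stationary solution of Eq. (1) that is bounded below and is not the high-temperature point. By (21), the function $\operatorname{sgn}(v)JV_\infty$ is a nonnegative stationary solution of Eq. (20) in the wedge $\varphi_1>\varphi_2>0$. It is therefore either strictly positive there or identically zero. In the second case, cubic symmetry implies that all rotation generators annihilate $V_\infty$, contrary to Theorem 2.

The limit is therefore strictly anisotropic. On each sphere $|\varphi|=r$ its minima lie exactly on the diagonals if $v>0$, and exactly on the axes if $v<0$.

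Theorem 2 also holds for the model of $n\ge2$ coupled vectors $\boldsymbol\varphi_a$ of equal dimension, with anisotropy $v\sum_a|\boldsymbol\varphi_a|^4$ and $N\ge3$ components in total. In that case let $J$ rotate the first components $\varphi_{11},\varphi_{21}$ of the first two vectors, and take
$$
Y=\varphi_{11}\varphi_{21}\big(|\boldsymbol\varphi_1|^2-|\boldsymbol\varphi_2|^2\big).
$$
This polynomial is harmonic of degree four, $JV_0=4vY$, and symmetry makes $JV$ vanish on $\{Y=0\}$. No other property of $Y$ was used in the proof.

## Conclusion

For the three-dimensional local potential flow we have proved that cubic anisotropy is relevant for all $N\ge3$ at every isotropic fixed point other than the high-temperature one. The conclusion $N_c<3$ was drawn in Ref. [7] from resummed series and in Ref. [15] from numerical truncations. In this flow it follows from a maximum principle and three elementary inequalities. We have also proved a statement that no stability exponent supplies: a cubic anisotropy of any strength prevents the flow from reaching an isotropic critical point.

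The results have two limits. We have not proved that critical trajectories converge, nor that a coupled cubic fixed point exists and is stable. Indeed, for $v<0$ a first-order transition is expected instead [13]. Nor do the proofs cover derivative interactions, which have a large effect on the value of $N_c$, as a comparison of Refs. [9] and [15] shows. An extension to the full theory would require substitutes for the bounds (13) and (21).

## Appendix

Here we verify inequalities (10)–(12). Decimal coefficients in equalities are exact.

**Inequality (10).** For $0\le m\le4/3$,
$$
5K-W=0.01+m(0.3m^3-2m+2).
$$
The bracket decreases on this interval and ends at $2/45>0$. For $m=4/3+z$ with $z\ge0$,
$$
5K-W\ge0.069-0.49z+1.2z^2,
$$
and this quadratic has negative discriminant.

**Inequality (12).** We have $P=124m^2-187.84m+76.384-186K$. Since $P''=248-372c>0$, the function $P$ is convex. Moreover,
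$$
P(0.875)>0.047,\qquad -0.75<P'(0.875)<0,\qquad P'(0.9)>0 .
$$
Its minimum thus lies in $[0.875,0.9]$ and exceeds $0.047-0.75\times0.025>0$.

**Inequality (11).** For $m\le4/3$ put $p=m-1$ and $\kappa=k-0.06m^4>1/500$. Direct substitution gives
$$
\Phi=\Phi_0+\kappa\Big[20(1-0.36m^2)-\frac{8pD}{k}\Big], \tag{A1}
$$
where
$$
D=1.48-2.56p+1.44p^2+0.48p^3,
$$
$$
\begin{aligned}
\Phi_0&=-0.2016m^6+2.16m^4-0.96m^3-8m^2+12m-5\\
&=-0.0016+0.5504p-0.944p^2+3.648p^3-0.864p^4-1.2096p^5-0.2016p^6 .
\end{aligned}
$$
We shall also use
$$
\frac{\theta}{1+\theta}\le\frac{\theta+\tau^2}{(1+\tau)^2}\qquad(\theta,\tau\ge0), \tag{A2}
$$
which is equivalent to $(\theta-\tau)^2\ge0$.

*(a) The range $0\le m\le1$.* Put $x=1-m$. Since $m^3(1+3x+6x^2)\le1$,
$$
(30m^4+1)(1+3x+6x^2)\le31-27x+6x^2\le31 .
$$
Hence
$$
\frac{\kappa}{k}\ge\frac1{30m^4+1}\ge\frac{1+3x+6x^2}{31}.
$$
Together with $D\ge1.48+2.56x$, this gives
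$$
8xD\,\kappa/k\ge0.38x+1.8x^2+4.2x^3+3.9x^4 .
$$
Also $20\kappa(1-0.36m^2)\ge0.0256$. Adding $\Phi_0$ and dropping nonnegative higher-order terms, we find
$$
\Phi\ge0.024-0.1704x+0.856x^2 .
$$
This quadratic has negative discriminant.

*(b) The range $1\le m\le4/3$.* Write $k=0.06m^4(1+\theta)$, so that $\theta>1/(30m^4)$. Put $A=1.2m^4(1-0.36m^2)$ and $C=8pD\ge0$. On this interval $A$ increases from $0.768$ to a value below $1.37$. Equations (A1) and (A2), with $\tau=p$, give
$$
\Phi=\Phi_0+A\theta-\frac{C\theta}{1+\theta}\ \ge\ \Phi_0-\frac{p^2C}{m^2}+\theta\Big(A-\frac{C}{m^2}\Big). \tag{A3}
$$
For $0\le p\le1/3$,
$$
\begin{aligned}
m^2A-C={}&0.768-8.096p+26.384p^2-11.712p^3-16.08p^4\\
&-16.992p^5-10.896p^6-3.456p^7-0.432p^8\\
\ge{}&0.768-8.096p+26.384p^2-20p^3 .
\end{aligned}
$$
The last cubic is convex on $[0,1/3]$. At $p=0.2$ it has value $0.04416$ and slope $0.0576$, so it is positive on the whole interval. Thus $C/m^2<A<1.37$, and the last term of (A3) is positive.

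On the same interval $\Phi_0\ge-0.0016+0.5504p-0.944p^2+3.2p^3$. Therefore
$$
\Phi_0-\frac{p^2C}{m^2}\ge-0.0016+p\,(0.5504-2.314p+3.2p^2)\ge-0.0016+0.13p .
$$
This is positive for $p\ge1/50$. For $p\le1/50$ we have $A-C/m^2>0.5$ and $\theta>1/33$. The last term of (A3) then exceeds $0.015$, and again $\Phi>0$.

*(c) The range $m=4/3+z$ with $z\ge0$.* Here $c=0.64$, and
$$
b=\tfrac{128}{225}+1.28z,\quad D=\tfrac{181}{225}-1.44z,\quad E=\tfrac{569}{225}+5.44z,\quad W=\tfrac89+\tfrac{10}3z+2z^2 .
$$
By (10) we may write $k=W(1+\theta)/5$ with $\theta>0$. Using $D>0$ and (A2) with $\tau=2/5$,
$$
\Phi=1.44W\theta+D(5b-E)-\frac{5bD\,\theta}{1+\theta}\ \ge\ \theta\Big(1.44W-\frac{125}{49}bD\Big)+D\Big(\frac{225}{49}b-E\Big).
$$
The first bracket is positive, because $bD\le0.46+0.22z$ while $1.44W\ge1.28+4.8z$. The second is positive, because $\frac{225}{49}b\ge2.61+5.87z>E$. This completes the proof of (11).
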